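\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ro}{\mathbf R}
\newcommand{\no}{\mathbf N}
\newcommand{\zo}{\mathbf Z}
\newcommand{\tor}{\mathbf T}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cS}{\mathscr S}
\newcommand{\cK}{\mathscr K}
\newcommand{\fF}{\mathcal F}
\newcommand{\gG}{\mathcal G}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
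\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title[Propagation of filters of singularities]{The optimal range for propagation of filters of singularities for anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study phase space singularities for equations of Schr\"odinger type with Weyl symbol $(|x|^{2k}+|\xi|^{2m})^p$ in any dimension. We find all parameters for which the anisotropic filters of Rodino and Wahlberg propagate. We then show that a refined filter which is transported exactly by the hamiltonian flow exists if and only if $p<\frac1k+\frac1m$. The filter is explicit, and the range includes every anharmonic oscillator $-\Delta+|x|^{2k}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

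This paper concerns the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_t u(t,x)+i a^w(x,D)u(t,x)=0, \qquad x\in\rr d,\quad t\in\ro,\\
u(0,\cdot)=u_0\in\cS'(\rr d),
\end{cases}
\end{equation}
for the hamiltonian Weyl symbol
\begin{equation}\label{eq:symbol}
a=\psi a_0,\qquad a_0=E^p,\qquad E(x,\xi)=|x|^{2k}+|\xi|^{2m},
\end{equation}
where $d,k,m\in\no\setminus0$ and $p>0$. The cutoff $0\leqs\psi\leqs1$ is a smooth function of $|x|^2+|\xi|^2$ which is zero near the origin and one outside a ball. For $p\in\no$ we also allow $\psi\equiv1$. Let $\cK_t$ be the propagator of \eqref{eq:CP}, and let $\chi_t$ be the hamiltonian flow of $a_0$, with $\chi_t(0)=0$. We ask in what sense $\chi_t$ carries the singularities of $u_0$ to those of $\cK_tu_0$.

For the harmonic oscillator the Gabor wave front set gives the answer \cite{Hormander}. Cappiello, Rodino and Wahlberg \cite{CRW1,CRW2} proved that the anisotropic Gabor wave front set with parameter $\sigma=k/m$ follows the flow when $p$ equals
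\begin{equation*}
p_c=\frac12\left(\frac1k+\frac1m\right),
\end{equation*}
and stays fixed when $p<p_c$. For $p>p_c$ the flow winds anisotropic cones into spirals, and wave front sets are no longer adequate. This happens for the anharmonic oscillator $-\Delta+|x|^{2k}$, $k\geqs2$, whose fundamental solution is nowhere $C^1$ when $d=1$ \cite{Yajima}; see \cite{KNT} for higher dimensions. For this operator \cite[Theorem~1.5]{CRW2} gives the invariance of a filter made of unions of energy surfaces. Such sets do not register the motion inside the surfaces.

Rodino and Wahlberg \cite{RW} introduced filters $\fF_\rho(u)$, $0<\rho\leqs1$, of arbitrary subsets of phase space. Their supercritical result \cite[Theorem~6.12]{RW} is the inclusion
\begin{equation}\label{eq:inclusion}
\chi_t\big(\fF_{\rho_0}(u)\big)\subseteq\fF_\rho(\cK_tu),\qquad u\in\cS'(\rr d),
\end{equation}
for $d=1$, $p>p_c$, $\rho_0=1$ and $\frac12\leqs\rho\leqs1-2\max(k,m)(p-p_c)$. They note that it gives no equality of filters. They also pose the problem of finding a propagation result for the quartic oscillator, which is outside their range \cite[Remarks~6.13 and 6.16]{RW}.

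We prove three results, all valid in every dimension. The first is Theorem \ref{thm:sharp}. It says that \eqref{eq:inclusion} holds for all $t$ if and only if
\begin{equation}\label{eq:condition}
\rho\leqs\rho_0\qquad\text{and}\qquad p-p_c\leqs\frac{1-\rho}{2\max(k,m)}-\frac{1-\rho_0}{2\min(k,m)}.
\end{equation}
This removes the restrictions $d=1$ and $\rho\geqs\frac12$, and doubles the length of the interval of supercritical exponents. It also shows that no choice of $\rho_0$ and $\rho$ works for an anharmonic oscillator.

A different filter is therefore needed. For $p_c<p<2p_c$ we define a filter $\fF^a(u)$ by combining a cutoff in phase space with a spectral window in energy and angular momentum. It contains $\fF_1(u)$, it determines $\fF_1(u)$ and the wave front set, and pseudodifferential operators are microlocal for it. The second result, Theorem \ref{thm:exact}, is the equality
\begin{equation}\label{eq:equality}
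\fF^a(\cK_tu)=\chi_t\big(\fF^a(u)\big),\qquad u\in\cS'(\rr d),\quad t\in\ro.
\end{equation}
If $m=1$ then $2p_c=1+\frac1k>1$. Thus \eqref{eq:equality} covers $-\Delta+|x|^{2k}$ for all $k\geqs2$ and $d\geqs1$, which solves the problem posed in \cite{RW}.

The third result, Theorem \ref{thm:nogo}, says that the bound $p<2p_c$ is optimal, whatever definition one chooses. For $p\geqs2p_c$ and almost every $t$, no microlocal refinement of $\fF_1$ in the sense of Definition \ref{def:microlocal} satisfies $\chi_t(\gG(u))\subseteq\gG(\cK_tu)$ for all $u$.

After a dilation, \eqref{eq:CP} becomes a semiclassical problem over times of order $h^{1-p/p_c}$. The exponent $2p_c$ thus corresponds to the time $1/h$. This is the time of fractional revivals \cite{Robinett}, and the threshold found in \cite{AFM} for time averaged semiclassical measures of integrable systems. Here we need estimates at a fixed time with errors $O(h^\infty)$, uniform up to the radial and the circular orbits, where action-angle variables degenerate.

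We use several earlier ideas. The sufficiency of \eqref{eq:condition} is proved by the bootstrap argument of \cite{RW}, with commutators estimated as in long time Egorov theorems \cite{BR,Bonthonneau,Prouff}. The filter $\fF^a$ is a second microlocalization, related to the calculus for Lagrangian foliations in \cite{DZ}. The use of the propagator over one period comes from the spectral theory of periodic flows \cite{CdV,HR}, and we use finite propagation speed as in \cite{CGT}. For $d=2$ and $m=1$, Lemma \ref{lem:period} is closely related to the action variables of \cite{BL,BLR}.

Section \ref{sec:prelim} collects notation and calculus, and Section \ref{sec:flow} treats the classical flow. In Section \ref{sec:sharp} we prove the criterion \eqref{eq:condition}. The filter $\fF^a$ is constructed in Section \ref{sec:filter} and propagated in Section \ref{sec:exact}. Section \ref{sec:nogo} deals with $p\geqs2p_c$.

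\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the $L^2$ norm, $\rB_r(z)$ for open balls, $\rB_r=\rB_r(0)$, and $\tor=\ro/2\pi\zo$. The Poisson bracket is $\{b,c\}=\langle\nabla_\xi b,\nabla_xc\rangle-\langle\nabla_xb,\nabla_\xi c\rangle$. Throughout $\sigma=k/m$.

\subsection{Anisotropic symbols and the propagator}

Put $\theta=1+|x|+|\xi|^{1/\sigma}$. For $0<\rho\leqs1$ the class $G_\rho^{r,\sigma}$ is defined by
\begin{equation*}
|\partial_x^\alpha\partial_\xi^\beta b|\lesssim\theta^{r-\rho(|\alpha|+\sigma|\beta|)},
\end{equation*}
and $G^{r,\sigma}=G_1^{r,\sigma}$. Let $\fy$ be a Gaussian, let $\fy_w(y)=e^{i\langle y,\xi\rangle}\fy(y-x)$ for $w=(x,\xi)$, and let $V_\fy u(w)=(2\pi)^{-d/2}(u,\fy_w)$ be the short-time Fourier transform. The space $M_s$ has the norm $\|\theta^sV_\fy u\|$. The intersection of these spaces is $\cS$ and their union is $\cS'$.

We use the Weyl calculus in the following form \cite[Section~2.3]{RW}. If $b\in G_\rho^{r,\sigma}$ then $b^w:M_{s+r}\to M_s$ is continuous. If also $c\in G_\rho^{r',\sigma}$, then the Weyl product $b\#c$ has the usual asymptotic expansion, and the remainder after the terms of order less than $J$ lies in $G_\rho^{r+r'-J\rho(1+\sigma),\sigma}$. The bounds are uniform on bounded sets of symbols.

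The symbol $a\in G^{2kp,\sigma}$ is real and elliptic. Hence $A=a^w$ is essentially self-adjoint and has an orthonormal basis of eigenfunctions in $\cS$, with eigenvalues tending to $+\infty$. Moreover
\begin{equation}\label{eq:norms}
\|u\|_{M_s}\asymp\|\eabs{A}^{s/(2kp)}u\|.
\end{equation}
See \cite[Theorem~4.2.9]{NR} and the proof of \cite[Proposition~6.9]{RW}, where the dimension plays no role. A large negative power of $\eabs A$ is Hilbert--Schmidt, so the eigenvalue counting function is polynomially bounded. The group $\cK_t=e^{-itA}$ is uniformly bounded on each $M_s$.

\subsection{Dilations and negligible families}

Let $\delta_\lambda(x,\xi)=(\lambda x,\lambda^\sigma\xi)$. To a scale $\lambda\geqs1$ we attach
\begin{equation*}
h=\lambda^{-1-\sigma},\qquad\tau=\lambda^{2k(p-p_c)},\qquad P=\lambda^{-2kp}A,\qquad\Op(b)=(b\circ\delta_\lambda^{-1})^w.
\end{equation*}
The operator $\Op(b)$ is unitarily equivalent to $b^w(x,hD)$, and
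\begin{equation}\label{eq:scaling}
\cK_t=e^{-i\tau tP/h},\qquad\chi_t\circ\delta_\lambda=\delta_\lambda\circ\chi_{\tau t},\qquad h\tau=\lambda^{2k(p-2p_c)}.
\end{equation}
We work with families of objects, each member having its own scale. If a family is indexed by points $z\in\rr{2d}$, it is understood that $E(z)\geqs1$ and $\lambda=E(z)^{1/(2k)}$. We then put $z^\circ=\delta_\lambda^{-1}z$, so that $E(z^\circ)=1$.

A family of functions is \emph{moderate} if each $M_s$ norm is bounded by a power of $\lambda$, and \emph{negligible} if each $M_s$ norm is $O(\lambda^{-\infty})$. For operators the same words refer to the norms $M_{-s}\to M_s$. Equality modulo negligible families is written $\equiv$. By \eqref{eq:norms} and interpolation, a moderate family is negligible as soon as its $L^2$ norm, or $L^2$ operator norm, is $O(\lambda^{-\infty})$. To prove the latter it suffices to show that each sequence in the family with $\lambda\to\infty$ has a subsequence with this bound.

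\subsection{Filters of anisotropic singularities}

A filter is a nonempty class of subsets of $\rr{2d}$ which is stable under finite intersections and under passing to larger sets. It may contain $\emptyset$. Following \cite{RW}, $u\in\cS'$ is called \emph{$\rho$-smooth} in $\Omega\subseteq\rr{2d}$ if $b^wu\in\cS$ for some $b\in G_\rho^{r,\sigma}$ such that $|b|\gtrsim\theta^r$ on $\Omega$ outside a ball. The complements of such sets form the filter $\fF_\rho(u)$. For $z=(x,\xi)$ put
\begin{equation*}
U_{\rho,\ep}(z)=\rB_{\ep\lambda^\rho}(x)\times\rB_{\ep\lambda^{\rho\sigma}}(\xi),\qquad\Omega_{\rho,\ep}=\bigcup_{z\in\Omega,\ E(z)\geqs1}U_{\rho,\ep}(z).
\end{equation*}
By \cite[Corollary~4.23]{RW}, $u$ is $\rho$-smooth in $\Omega$ if and only if there is $\ep>0$ such that
\begin{equation}\label{eq:STFT}
\sup_{w\in\Omega_{\rho,\ep}}\eabs w^N|V_\fy u(w)|<\infty\qquad\forall N\geqs0.
\end{equation}
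In that case $u$ is $\rho$-smooth in some $\Omega_{\rho,\delta}$ \cite[Proposition~4.2]{RW}. The neighborhoods in \cite{RW} use $\theta(z)\asymp\lambda$, which changes only $\ep$ and a bounded set.

\begin{lem}\label{lem:cutoffs}
Let $u\in\cS'$ and $\Omega\subseteq\rr{2d}$. Below $(c_z)_{z\in\Omega}$ denotes a bounded family in $G_\rho^{0,\sigma}$.
\begin{enumerate}[\rm(i)]
\item If $u$ is $\rho$-smooth in $\Omega$, there is $\ep>0$ such that $c_z^wu\equiv0$ whenever $\supp c_z\subseteq U_{\rho,\ep}(z)$.
\item If $c_z=1$ on $U_{\rho,\ep}(z)$ and $c_z^wu\equiv0$, then $u$ is $\rho$-smooth in $\Omega$.
\item If $c\in G_\rho^{0,\sigma}$ vanishes on $\Omega_{\rho,\ep}$, then $c^wu$ is $\rho$-smooth in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The cross-Wigner function of $\fy_w$ and $\fy_{w'}$ is a Gaussian centered at $(w+w')/2$, times a plane wave whose frequency has length $|w-w'|$. If $c$ and its derivatives are bounded, integration by parts gives
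\begin{equation*}
|(c^w\fy_w,\fy_{w'})|\lesssim\eabs{w-w'}^{-N}\eabs{\dist(w,\supp c)}^{-N}\eabs{\dist(w',\supp c)}^{-N}
\end{equation*}
for all $N$. Up to a constant, $(c^w\fy_w,\fy_{w'})$ is the kernel which maps the polynomially bounded function $V_\fy u$ to $V_\fy(c^wu)$. There is $\gamma>0$ such that $|w-w'|\gtrsim(\lambda+|w|+|w'|)^\gamma$ when $w\in U_{\rho,\ep}(z)$ and $w'\notin U_{\rho,2\ep}(z)$. For (i), assume \eqref{eq:STFT} with $2\ep$ and split the integral at the boundary of $U_{\rho,2\ep}(z)$. For (ii) and (iii), apply the kernel estimate to $1-c_z$ and $c$ respectively. This gives \eqref{eq:STFT} with $\ep/2$.
\end{proof}

\begin{defn}\label{def:microlocal}
A \emph{microlocal refinement} of $\fF_1$ assigns a filter $\gG(u)$ to each $u\in\cS'$ so that:
\begin{enumerate}[\rm(F1)]
\item $\fF_1(u)\subseteq\gG(u)$;
\item $\emptyset\in\gG(u)$ implies $u\in\cS$;
\item $\gG(u)\subseteq\gG(b^wu)$ for all $b\in G^{0,\sigma}$.
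\end{enumerate}
\end{defn}

Each $\fF_\rho$ has these properties \cite[Remark~4.13, Lemma~4.14, Theorem~5.1]{RW}. By (F1), bounded changes of a set do not affect its membership in $\gG(u)$. It therefore does not matter whether we use the flow of $a_0$ or that of $a$.

\subsection{Angular momentum}

Let $L=\xi x^T-x\xi^T$, so that $L_{ij}=\xi_ix_j-x_i\xi_j$, and put
\begin{equation*}
\ell=|L|^2=\sum_{i<j}L_{ij}^2=|x|^2|\xi|^2-\langle x,\xi\rangle^2 .
\end{equation*}
The hamiltonian flow of $\ell$ is $\Phi_s(x,\xi)=(e^{2sL}x,e^{2sL}\xi)$, which we write $e^{2sL(z)}z$. The matrix $e^{2sL}$ is a rotation by the angle $2s|L|$ in a plane containing $x$ and $\xi$. The flows $\chi_t$ and $\Phi_s$ commute, and both preserve $E$ and $L$.

Let $\sL_{ij}=L_{ij}^w$, and let $\sN$ be the operator which equals $\nu$ on functions whose angular part is a spherical harmonic of degree $\nu$. We put
\begin{equation*}
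Q=h^2\sum_{i<j}\sL_{ij}^2=-h^2\Delta_{\mathbf S^{d-1}}=h^2\sN(\sN+d-2).
\end{equation*}
The Weyl quantization is covariant under $\mathrm O(d)$. Thus $A$ commutes with $\mathrm O(d)$, $\sL_{ij}$ and $\sN$. If $d=1$ we take $L$, $\ell$, $\sN$ and $Q$ to be zero.

\subsection{The rescaled calculus}

A family of symbols is \emph{admissible} if it is bounded in $C_c^\infty(\rr{2d}\setminus0)$. A family of operators $B$ is admissible if $B\equiv\Op(b)$ with $b$ admissible. We then say that $B$ is supported in $\supp b$.

If $b$ is admissible then $\lambda^rb\circ\delta_\lambda^{-1}$ is bounded in $G^{r,\sigma}$ for every $r\in\ro$. Hence the Weyl calculus shows that the product of $\Op(b)$ with another admissible operator, or with $\lambda^{-r}f^w$ for $f\in G^{r,\sigma}$, is admissible. Its symbol has the usual semiclassical expansion, which begins $bc+\frac h{2i}\{b,c\}$ for factors with symbols $b$ and $c$. In this calculus $P$, $h\sL_{ij}$ and $Q$ have the symbols $a_0$, $L_{ij}$ and $\ell+C_dh^2$. In particular
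\begin{equation}\label{eq:division}
Pe=\mu e\quad\Longrightarrow\quad\Op\big(b\,(a_0-\mu)\big)e=\frac h{2i}\Op(\{a_0,b\})e+h^2B'e,
\end{equation}
where $B'$ is admissible and supported in $\supp b$. The same holds with $(Q,\ell)$ or $(h\sL_{ij},L_{ij})$ in place of $(P,a_0)$.

We use the sharp G\aa rding inequality, $\Op(b)\geqs-Ch$ for admissible $b\geqs0$. We also use Egorov's theorem for bounded $s$:
\begin{equation}\label{eq:egorov}
e^{-isP/h}\Op(b)e^{isP/h}\equiv\Op(b\circ\chi_{-s}+hb'),
\end{equation}
where $b'$ is admissible and supported in $\chi_s(\supp b)$, and likewise for $Q$ and $\Phi_s$. See \cite[Chapters~4 and 11]{Zworski} and \cite{BR}. The usual proof of \eqref{eq:egorov} applies here. It solves transport equations along the flow, which keeps supports in a compact subset of $\rr{2d}\setminus0$, and then uses only the product expansion, Duhamel's formula and unitarity.

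Consider a moderate sequence $v$ with $\lambda\to\infty$; we omit its index. We call $v$ \emph{localized} in a compact set $K\subseteq\rr{2d}\setminus0$ if $v\equiv\Op(c)v$ for every $c\in C_c^\infty(\rr{2d}\setminus0)$ which equals one near $K$. By \eqref{eq:egorov}, $e^{-isP/h}v$ is then localized in $\chi_{s_\infty}K$ if $s\to s_\infty$, and similarly for $Q$.

Localization can be tested in $x$ and $\xi$ separately, by the semiclassical calculus for the cutoffs $c(x/\lambda)$ and $c(D/\lambda^\sigma)$. Thus $v$ is localized in $K_1\times K_2$ if and only if, for all neighborhoods $O_j$ of $K_j$, the $L^2$ norms of $v$ outside $\lambda O_1$ and of $\widehat v$ outside $\lambda^\sigma O_2$ are $O(\lambda^{-\infty})$.

\begin{lem}\label{lem:eigen}
Let $p\geqs p_c$. Let $e$ be a sequence of unit vectors with $\lambda\to\infty$, $Pe=\mu e$ and $\mu\to\mu_\infty\in[0,\infty]$.
\begin{enumerate}[\rm(i)]
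\item If $\mu_\infty\in\{0,\infty\}$ then $Be\equiv0$ for every admissible $B$.
\item Otherwise $e$ is localized in $\{a_0=\mu_\infty\}$. If also $Qe=qe$ then $q$ is bounded, and if $q\to q_\infty$ then $e$ is localized in $\{a_0=\mu_\infty,\ \ell=q_\infty\}$. The same holds with $(h\sL_{ij},L_{ij})$ in place of $(Q,\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|a_0-\mu|\gtrsim1$ on $\supp b$, then repeated use of \eqref{eq:division} gives $\Op(b)e\equiv0$. This proves (i). The same argument for $Q$ and $h\sL_{ij}$, and the boundedness of their products with admissible operators, reduce (ii) to its first assertion.

Let $f$ be bounded in $G^{0,\sigma}$ and vanish on $\delta_\lambda O$, where $O$ is a neighborhood of $\{a_0=\mu_\infty\}$. On $\supp f$ we have
\begin{equation*}
|a-\lambda^{2kp}\mu|\gtrsim(\theta+\lambda)^{2kp}\geqs h^{-1}\theta^{2kp-1-\sigma}.
\end{equation*}
Put $g=f/(a-\lambda^{2kp}\mu)$. Then $g/h$ is bounded in $G^{1+\sigma-2kp,\sigma}$, so $f'=(ga-g\#a)/h$ is bounded in $G^{0,\sigma}$. The eigenvalue equation gives $f^we=h(f')^we$. On dilates of compact subsets of $O\setminus0$, all derivatives of $f'$ are $O(\lambda^{-\infty})$. We can therefore cut off $f'$ and repeat the argument with a smaller $O$. This gives $\|f^we\|=O(\lambda^{-\infty})$. Finally take $f=1-c\circ\delta_\lambda^{-1}$.
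\end{proof}

\section{The hamiltonian flow}\label{sec:flow}

The flow is periodic up to a rotation. We need the period and the rotation to be smooth functions of the conserved quantities, also at radial and circular orbits. Let $\ell_*$ be the maximum of $|x|^2|\xi|^2$ on $\{E=1\}$.

\begin{lem}\label{lem:period}
There are real functions $T,S\in C^\infty(\ro_+\times\ro)$, with $T>0$, such that
\begin{equation}\label{eq:period}
\chi_{T(a_0(z),\ell(z))}(z)=\Phi_{S(a_0(z),\ell(z))}(z),\qquad z\neq0.
\end{equation}
On $\Gamma=\{\ell<\ell_*E^{2p_c}\}$ there is a smooth function $\vartheta:\Gamma\to\tor$, invariant under $\mathrm O(d)$ and the dilations $\delta_\lambda$, such that
\begin{equation}\label{eq:angle}
\vartheta\circ\chi_t=\vartheta+t\,\omega(a_0,\ell),\qquad\omega=4\pi/T.
\end{equation}
Moreover $\omega(\mu,0)=\omega_0\mu^{1-p_c/p}$ with $\omega_0>0$.
\end{lem}

\begin{proof}
We first work on $\{E=1\}$ with the flow of $E$, that is
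\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\begin{pmatrix}x\\ \xi\end{pmatrix}=\mathcal C\begin{pmatrix}x\\ \xi\end{pmatrix},\qquad
\mathcal C=\begin{pmatrix}0&2mY^{m-1}\\-2kX^{k-1}&0\end{pmatrix},
\end{equation*}
where $X=|x|^2$ and $Y=|\xi|^2$. Put $Z=\langle x,\xi\rangle$. Parametrize the curve $X^k+Y^m=1$, slightly beyond its closed arc in the first quadrant, by a variable $y$ with $X'=mY^{m-1}$ and $Y'=-kX^{k-1}$. This vector field has no zero on the arc. With $F(y)=XY$ the motion satisfies
\begin{equation*}
\dot y=4Z,\qquad\dot Z=2F'(y),\qquad\ell=F(y)-Z^2.
\end{equation*}
On the arc $F'=mY^m-kX^k$ decreases from $m$ to $-k$, and at its zero we have $F''=-km(k+m)X^{k-1}Y^{m-1}<0$. Hence $F=\ell_*-\zeta^2$ for an analytic coordinate $\zeta(y)$ with $\zeta'>0$. We obtain
\begin{equation*}
\dot\zeta=4\zeta'Z,\qquad\dot Z=-4\zeta'\zeta,\qquad\zeta^2+Z^2=\ell_*-\ell.
\end{equation*}
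This reduced system is analytic on a disc $\mathcal D$ of radius larger than $\sqrt{\ell_*}$. Its orbits are circles, traversed with angular speed $4\zeta'>0$. The period is the integral of $1/(4\zeta')$ with respect to the polar angle. It is an even analytic function of the radius, and so an analytic function $T_1(\ell)>0$ near $[0,\ell_*]$. Off the center, let $\vartheta$ be $2\pi/T_1$ times the time elapsed since the orbit crossed the positive $\zeta$-axis.

For a point of $\mathcal D$ let $g(t)\in\mathrm{SL}(2,\ro)$ solve $\dot g=\mathcal Cg$, $g(0)=I$, along its orbit. Put
\begin{equation*}
M=g(2T_1)=g(T_1)^2,\qquad H=\begin{pmatrix}-Z&X\\-Y&Z\end{pmatrix}.
\end{equation*}
Then $H^2=-\ell I$, and $\Phi_s$ acts on the pair $(x,\xi)$ by the matrix $e^{2sH}$. The reduced equations say that $\dot H=[\mathcal C,H]$, so $H(t)=g(t)Hg(t)^{-1}$. Thus $g(T_1)$ and $M$ commute with $H$. Since $H$ is nonzero and has trace zero,
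\begin{equation*}
M=\alpha I+\beta H,\qquad\alpha^2+\ell\beta^2=1,
\end{equation*}
with $\alpha$ and $\beta$ analytic on $\mathcal D$. Moving the initial point along the orbit conjugates $M$ and $H$ by the same matrix. So $\alpha$ and $\beta$ are radial, and hence analytic functions of $\ell$ near $[0,\ell_*]$. As $g(T_1)$ has the same form as $M$, we have $\alpha(0)=1$.

It follows that $\alpha(r^2)+ir\beta(r^2)=e^{if(r)}$, where $f$ is real, odd and analytic near $[-\sqrt{\ell_*},\sqrt{\ell_*}]$. Write $f(r)=2rS_1(r^2)$. Then $M=e^{2S_1(\ell)H}$ for $0\leqs\ell\leqs\ell_*$. Extend $T_1>0$ and $S_1$ smoothly to $\ro$. By homogeneity the lemma holds with
\begin{equation*}
T=\tfrac2pE^{p_c-p}\,T_1(\ell E^{-2p_c}),\qquad S=E^{-p_c}S_1(\ell E^{-2p_c}),\qquad E=a_0^{1/p}.\qedhere
\end{equation*}
\end{proof}

\begin{cor}\label{cor:derivatives}
On compact subsets of $\rr{2d}\setminus0$ we have
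\begin{equation}\label{eq:derivatives}
|\partial^\alpha(\chi_s-\mathrm{id})|\lesssim|s|+|s|^{|\alpha|},\qquad s\in\ro,\quad|\alpha|\geqs1.
\end{equation}
\end{cor}

\begin{proof}
This is clear for $|s|\leqs1$. Regard $T$ and $S$ as functions of $z$. For each $n\in\zo$, \eqref{eq:period} gives
\begin{equation}\label{eq:longflow}
\chi_s(z)=e^{2nS(z)L(z)}\chi_{s-nT(z)}(z).
\end{equation}
Differentiate at $z_0$, with $n$ fixed so that $|s-nT(z_0)|\leqs T(z_0)$. By Duhamel's formula all derivatives of the exponential map are bounded on real skew-symmetric matrices. Thus each differentiation costs at most a factor $C\eabs n\lesssim\eabs s$.
\end{proof}

\section{Propagation of the filters of anisotropic singularities}\label{sec:sharp}

\begin{thm}\label{thm:sharp}
Let $a$ be given by \eqref{eq:symbol} with $d,k,m\in\no\setminus0$ and $p>0$, and let $\rho_0,\rho\in(0,1]$.
\begin{enumerate}[\rm(i)]
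\item If \eqref{eq:condition} holds then $\chi_t(\fF_{\rho_0}(u))\subseteq\fF_\rho(\cK_tu)$ for all $u\in\cS'$ and $t\in\ro$.
\item If \eqref{eq:condition} fails then this inclusion fails for some $u\in L^2$. This is so for every $t\neq0$ if $p\neq p_c$, and for every $t$ outside a discrete set if $p=p_c$.
\end{enumerate}
\end{thm}

\begin{proof}
The Fourier transform interchanges $k$ and $m$, and maps the filters to each other by the corresponding rotation of phase space \cite[Section~4.5]{RW}. We may therefore assume $\sigma\geqs1$. Put
\begin{equation*}
r_1=\lambda^{\rho_0-1},\qquad r_2=\lambda^{\sigma(\rho_0-1)},\qquad r_1'=\lambda^{\rho-1},\qquad r_2'=\min(r_1',r_2).
\end{equation*}
Then $r_2\leqs r_1\leqs1$, and \eqref{eq:condition} says that $r_1'\leqs r_1$ and $\tau r_1'\leqs r_2$.

(i) Let $u$ be $\rho_0$-smooth in $\Omega$, and take a small $\ep$ as in Lemma \ref{lem:cutoffs} (i). For $z\in\Omega$ with $z^\circ=(x_0,\xi_0)$, for $\phi\in C_c^\infty(\rB_\ep)$ and for $|s|\leqs|t|\tau$, put
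\begin{equation*}
b(x,\xi)=\phi\Big(\frac{x-x_0}{r_1},\frac{\xi-\xi_0}{r_2}\Big),\qquad b_s=b\circ\chi_{-s}.
\end{equation*}
Measure the argument of $\chi_{-s}$ in the units $(r_1',r_2')$ and its value in the units $(r_1,r_2)$. Then all its derivatives of positive order are bounded. Indeed $r_j'\leqs r_j$, and \eqref{eq:derivatives} contributes at most $C(\tau+\tau^{|\alpha|})(r_1')^{|\alpha|}/r_2\lesssim1$. Hence
\begin{equation}\label{eq:bs}
|\partial_x^\alpha\partial_\xi^\beta b_s|\lesssim(r_1')^{-|\alpha|}(r_2')^{-|\beta|}.
\end{equation}
Since $r_2'\geqs\lambda^{\sigma(\rho-1)}$, the family $\lambda^rb_s\circ\delta_\lambda^{-1}$ is bounded in $G_\rho^{r,\sigma}$ for every $r$.

With $v(s)=e^{-isP/h}u$ we have
\begin{equation*}
\frac{\mathrm d}{\mathrm ds}\,e^{isP/h}\Op(b_s)v(s)=e^{isP/h}\Big(\frac ih[P,\Op(b_s)]-\Op(\{a_0,b_s\})\Big)v(s).
\end{equation*}
We expand the commutator in the calculus of $G_\rho^{r,\sigma}$, far enough to make the remainder smaller than a given power of $\lambda^{-1}$. Only odd orders $j$ occur, and the term $j=1$ cancels. The term of order $j\geqs3$ is supported in $\supp b_s$. By \eqref{eq:bs} its operator norm is $O(h^{j-1}(r_2')^{-j})=O(h^2(r_2')^{-3})$. Let $\tilde\phi\in C_c^\infty(\rB_\ep)$ equal one near $\supp\phi$, and define $\tilde b_s$ from $\tilde\phi$. As $\Op(b)u\equiv0$, we get
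\begin{equation}\label{eq:bootstrap}
\sup_s\|\Op(b_s)v(s)\|\leqs C_N\tau h^2(r_2')^{-3}\sup_s\|\Op(\tilde b_s)v(s)\|+C_N\lambda^{-N}
\end{equation}
for all $N$.

If $r_2'=r_1'$ then $\tau h^2(r_2')^{-3}\leqs h^2(r_1')^{-4}\leqs\lambda^{-4\rho}$. If $r_2'=r_2$ then $\tau h^2(r_2')^{-3}\leqs h^2r_2^{-2}/r_1'\leqs\lambda^{-1}$. The suprema in \eqref{eq:bootstrap} are bounded by a power of $\lambda$ which depends only on $u$. Iteration gives $\Op(b_{\tau t})\cK_tu\equiv0$. If $\phi=1$ near zero, the bound on the first derivatives of $\chi_{-\tau t}$ shows that $b_{\tau t}\circ\delta_\lambda^{-1}=1$ on $U_{\rho,\ep'}(\chi_tz)$ for some $\ep'>0$. By Lemma \ref{lem:cutoffs} (ii), $\cK_tu$ is $\rho$-smooth in $\chi_t\Omega$.

(ii) We work in the invariant $(x_1,\xi_1)$-plane, where we write $\chi_s=(X_s,\Xi_s)$. Let $s=-\tau t$. We claim that for large $\lambda$ there are $w\in\{E=1\}$ and $w'=w+(\eta,0)$, with $\eta=o(r_1')$, such that
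\begin{equation}\label{eq:separation}
\frac{|X_s(w')-X_s(w)|}{r_1}+\frac{|\Xi_s(w')-\Xi_s(w)|}{r_2}\gtrsim1.
\end{equation}
If only the first inequality in \eqref{eq:condition} fails, then $\tau\leqs r_1/r_1'\to0$, and $\eta=r_1$ works by \eqref{eq:derivatives}. Suppose that the second one fails, so that $r_2/\tau=o(r_1')$. It suffices to find $w$ with $|\partial_x\Xi_s(w)|\gtrsim\tau$. Taylor's formula and \eqref{eq:derivatives} then give \eqref{eq:separation} with $\eta$ a small fixed multiple of $r_2/\tau$.

The function $a_0(\cdot,1)$ is not affine, so we can choose $w$ with $\partial_x^2a_0(w)\neq0$. We have $\partial_x\Xi_s(w)=-s\,\partial_x^2a_0(w)+O(s^2)$ as $s\to0$, which settles the case $p<p_c$. It also settles the case $p=p_c$, where $s=-t$, because $\partial_x\Xi_s(w)$ is real analytic in $s$.

If $p>p_c$, write $\chi_s(w)=\chi^c_{s\beta(w)}(w)$, where $\chi^c$ is the flow of $E^{p_c}$ and $\beta=(p/p_c)E^{p-p_c}$. In the plane $\chi^c$ is periodic, since it commutes with the dilations and $\{E=1\}$ is a closed orbit. Thus
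\begin{equation*}
\partial_x\Xi_s(w)=-s\,\partial_x\beta(w)\,(\partial_xE^{p_c})(\chi_sw)+O(1).
\end{equation*}
For small $\gamma>0$ the set $\{|x|\geqs\gamma\}$ has more than half of the invariant measure of the orbit $\{E=1\}$. So $w$ can be chosen with both $w$ and $\chi_sw$ in this set. The claim follows.

Take a rapidly increasing sequence of scales $\lambda_n$. Let $w_n,w_n'$ be the images of $w,w'$ under $\delta_{\lambda_n}$, and put $\Omega=\{\chi_{-t}w_n\}$, $\Omega'=\{\chi_{-t}w_n'\}$. By \eqref{eq:separation}, a sum of rescaled cutoffs gives $c\in G_{\rho_0}^{0,\sigma}$ with $c=1$ on $\Omega_{\rho_0,\ep}$ and $c=0$ on $\Omega'_{\rho_0,\ep}$, for some $\ep>0$. Put
\begin{equation*}
v=\sum_nn^{-2}\fy_{w_n}\in L^2,\qquad u=(1-c)^w\cK_{-t}v,\qquad u'=c^w\cK_{-t}v.
\end{equation*}
By Lemma \ref{lem:cutoffs} (iii), $u$ is $\rho_0$-smooth in $\Omega$ and $u'$ is $\rho_0$-smooth in $\Omega'$. Suppose that the inclusion holds for both. Since $\eta=o(r_1')$, \eqref{eq:STFT} shows that $V_\fy\cK_tu$ and $V_\fy\cK_tu'$ both decay rapidly along $(w_n)$. But their sum is $V_\fy v$, and $|V_\fy v(w_n)|\gtrsim n^{-2}$ for large $n$. This is a contradiction.
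\end{proof}

\begin{rem}
For $m=p=1$ and $k\geqs2$ we have $p-p_c=\frac{k-1}{2k}\geqs\frac1{2k}$, so \eqref{eq:condition} never holds. For $p=p_c$ and $\rho=\rho_0$, \eqref{eq:condition} holds exactly when $\rho=1$ or $k=m$. Thus the critical result \cite[Theorem~6.2]{RW}, which is stated for all $0<\rho\leqs1$, needs a restriction: it fails for the symbol \eqref{eq:symbol} if $\rho<1$ and $\sigma\neq1$. We do not use that result.
\end{rem}

\section{A filter of singularities adapted to the hamiltonian}\label{sec:filter}

In this section and the next we assume $p_c<p<2p_c$. By \eqref{eq:scaling} this means that $\tau$ and $(h\tau)^{-1}$ are positive powers of $\lambda$. To predict the position along an orbit after the rescaled time $\tau$, one must know the conserved quantities with accuracy $1/\tau$. Since $1/\tau\gg h$, the uncertainty principle allows this.

\subsection{Definition and microlocality}

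For $z$ with $E(z)\geqs1$ put
\begin{equation*}
L^\circ=L(z^\circ),\qquad\Lambda=|L^\circ|+\tau^{-1},\qquad R_z=\sum_{i<j}(h\sL_{ij}-L_{ij}^\circ)^2=Q-2J_z+|L^\circ|^2,
\end{equation*}
where $J_z=h\sum_{i<j}L_{ij}^\circ\sL_{ij}$. The operators $P$, $\sN$ and $J_z$ commute. Let $\Pi_{z,\ep}$ be the orthogonal projection on the span of those joint eigenfunctions whose eigenvalues satisfy
\begin{equation}\label{eq:window}
|P-1|\leqs\ep/\tau,\qquad\big|h\sN-|L^\circ|\big|\leqs\ep/\tau,\qquad R_z\leqs\ep^2\Lambda^2.
\end{equation}
If $d=1$ only the first condition remains. The family $\Pi_{z,\ep}$ is moderate and has polynomially bounded rank. Since $E$ and $L$ are conserved,
\begin{equation}\label{eq:conserved}
\Pi_{\chi_tz,\ep}=\Pi_{z,\ep},\qquad\cK_t\Pi_{z,\ep}=\Pi_{z,\ep}\cK_t.
\end{equation}
Fix a real radial function $\phi\in C_c^\infty(\rB_1)$ on $\rr{2d}$ with $\phi=1$ on $\rB_{1/2}$, and put
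\begin{equation*}
W_{z,\ep}=\Op\big(\phi((\cdot-z^\circ)/\ep)\big).
\end{equation*}
We always take $2\ep<\dist(0,\{E=1\})$, so that $W_{z,\ep}$ is admissible.

\begin{defn}\label{def:adapted}
A distribution $u\in\cS'$ is \emph{$a$-smooth} in $\Omega\subseteq\rr{2d}$ if there is $\ep>0$ such that
\begin{equation}\label{eq:asmooth}
\sup_{z\in\Omega,\ E(z)\geqs1}\eabs z^N\|\Pi_{z,\ep}W_{z,\ep}u\|<\infty\qquad\forall N\geqs0.
\end{equation}
We let $\fF^a(u)$ be the class of complements of sets in which $u$ is $a$-smooth.
\end{defn}

Condition \eqref{eq:asmooth} is analogous to \eqref{eq:STFT}. We apply a window to $u$ and then read off a few coefficients, with the eigenfunction expansion in the role of the Fourier transform.

\begin{lem}\label{lem:windows}
Let $B$ be admissible.
\begin{enumerate}[\rm(i)]
\item If $e\in\cS$, $\|e\|=1$ and $\sN e=\nu e$, then $\|(\sN-\nu)^nBe\|\leqs C_n$ for all $n\in\no$.
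\item If $\eta<\ep$ then $B\Pi_{z,\eta}\equiv\Pi_{z,\ep}B\Pi_{z,\eta}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $d\geqs2$. The commutators $[\sL_{ij},B]$ are admissible, and
\begin{equation*}
[h^{-2}Q,B]=\sum_{i<j}\big(2[\sL_{ij},B]\sL_{ij}+[\sL_{ij},[\sL_{ij},B]]\big).
\end{equation*}
Each $\sL_{ij}$ commutes with $Q$ and has norm $O(\nu)$ on $\ker(\sN-\nu)$. If $Qe=qe$, it follows that
\begin{equation*}
h^{-2n}\|(Q-q)^nBe\|=h^{-2n}\|\ad_Q^n(B)e\|\lesssim(\nu+1)^n.
\end{equation*}
The eigenvalue of $h^{-2}(Q-q)$ in degree $\nu'$ is $(\nu'-\nu)(\nu'+\nu+d-2)$. Its modulus is at least $|\nu'-\nu|(\nu+1)/2$. This proves (i).

(ii) Let $e$ be a normalized joint eigenfunction in the range of $\Pi_{z,\eta}$, with eigenvalues $\mu,\nu,j$ for $P,\sN,J_z$. Iterated commutators give
\begin{equation*}
\|(P-\mu)^nBe\|\lesssim h^n,\qquad\|(J_z-j)^nBe\|\lesssim(h\Lambda)^n.
\end{equation*}
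Put $\gamma=(h\tau)^{-1/2}$. By these bounds and (i), $Be$ lies up to $O(\lambda^{-\infty})$ in the spectral subspace where
\begin{equation*}
|P-\mu|\leqs h\gamma,\qquad|\sN-\nu|\leqs\gamma,\qquad|J_z-j|\leqs h\gamma\Lambda.
\end{equation*}
We have $h\gamma=o(1/\tau)$. On this subspace $R_z$ differs from its eigenvalue on $e$ by $O(h\gamma\Lambda)=o(\Lambda^2)$. So \eqref{eq:window} holds there for large $\lambda$. Summation over a basis of the range of $\Pi_{z,\eta}$ proves (ii).
\end{proof}

\begin{cor}\label{cor:windows}
Suppose that \eqref{eq:asmooth} holds and $\eta<\ep$. If $B$ is admissible and supported in $\rB_{\ep/4}(z^\circ)$, then $\Pi_{z,\eta}Bu\equiv0$ for $z\in\Omega$.
\end{cor}

\begin{proof}
The calculus and the adjoint of Lemma \ref{lem:windows} (ii) give $\Pi_{z,\eta}B\equiv\Pi_{z,\eta}BW_{z,\ep}\equiv\Pi_{z,\eta}B\Pi_{z,\ep}W_{z,\ep}$.
\end{proof}

Thus \eqref{eq:asmooth} remains true for all parameters at most $\ep/4$, and Definition \ref{def:adapted} does not depend on $\phi$. It follows that $a$-smoothness passes to finite unions, so $\fF^a(u)$ is a filter. Lemma \ref{lem:cutoffs} (i) gives (F1), and Corollary \ref{cor:windows} with $B=W_{z,\ep/4}b^w$ gives (F3).

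\subsection{Recovery of the anisotropic singularities}

It remains to prove (F2). We show more generally that no singularity is lost between the spectral windows.

\begin{prop}\label{prop:recovery}
A distribution $u\in\cS'$ is $1$-smooth in $\Omega$ if and only if it is $a$-smooth in $\Omega_{1,\delta}$ for some $\delta>0$.
\end{prop}

\begin{proof}
If $u$ is $1$-smooth in $\Omega$ then it is $1$-smooth in some $\Omega_{1,\delta}$, and (F1) applies. Conversely let \eqref{eq:asmooth} hold on $\Omega_{1,\delta}$, and let $\eta>0$ be small compared with $\ep$ and $\delta$. By Lemma \ref{lem:cutoffs} (ii) it suffices to show that $f=W_{z,\eta}u$ is negligible for $z\in\Omega$. Suppose instead that $\|f\|\geqs\lambda^{-C}$ along a sequence with $\lambda\to\infty$. The constant $C$ may increase below, and we pass to subsequences freely.

\emph{Step 1: choice of an eigenfunction.} The family $f$ is moderate and the counting function of $A$ is polynomially bounded. Hence some eigenspace of $A$ has an $\mathrm O(d)$-irreducible subspace $\mathcal V$, of dimension at most $\lambda^C$, on which the projection $f_{\mathcal V}$ of $f$ has norm at least $\lambda^{-C}$. If $d\geqs2$ then $\mathcal V$ contains a unit vector
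\begin{equation}\label{eq:highest}
e(x)=F(|x|)(x_1+ix_2)^\nu,\qquad\sN e=\sL_{21}e=\nu e.
\end{equation}
If $d=1$ let $e$ be a unit vector in $\mathcal V$ and $\nu=0$. By Schur's orthogonality relations, the mean of $|(f,e\circ g)|^2$ over $g\in\mathrm O(d)$ is $\|f_{\mathcal V}\|^2/\dim\mathcal V$. All our constructions are covariant under $\mathrm O(d)$. For each index we may therefore choose orthonormal coordinates in which
\begin{equation}\label{eq:large}
|(W_{z,\eta}u,e)|\geqs\lambda^{-C}.
\end{equation}
In particular no subsequence of $W_{z,\eta}e$ is negligible. Let $Pe=\mu e$. By Lemma \ref{lem:eigen} we may assume that $\mu\to\mu_\infty\in\ro_+$, $h\nu\to r_\infty<\infty$ and $z^\circ\to z_\infty$. Every set in which $e$ is localized must meet $\overline{\rB_\eta(z_\infty)}$.

\emph{Step 2: a classical point with the same conserved quantities.} We find points $w'$ which converge to some $w\in\overline{\rB_\eta(z_\infty)}$, satisfy $a_0(w')=\mu$, and have one of the following properties:
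\begin{enumerate}[\rm(a)]
\item $\nu\leqs(h\tau)^{-1/2}$ and $L(w')=0$;
\item $w'\in\rr4:=\{x_j=\xi_j=0,\ j\geqs3\}$ and $0\leqs L_{21}(w')=h\nu+O(h)$.
\end{enumerate}
If $\nu\leqs(h\tau)^{-1/2}$ then $e$ is localized in $\{a_0=\mu_\infty,\ \ell=0\}$. We take $w$ in this set and let $w'$ be a dilate of $w$.

Otherwise $\nu$ exceeds a positive power of $\lambda$. Both $e$ and $\widehat e$ have the form \eqref{eq:highest}. Their mass outside any conic neighborhood of the first coordinate plane is therefore exponentially small in $\nu$. With Lemma \ref{lem:eigen} this shows that we can take $w\in\rr4$ with $a_0(w)=\mu_\infty$ and $L_{21}(w)=r_\infty$.

The maximum of $L_{21}$ on $\{a_0=\mu\}$ is $\kappa(\mu)=\sqrt{\ell_*}\,\mu^{p_c/p}$. Apply the sharp G\aa rding inequality to $c\,(\kappa(a_0)-L_{21})\geqs0$, where $c\geqs0$ is admissible and equals one near $\{a_0=\mu_\infty\}$. Testing on $e$ and using \eqref{eq:division} we get $h\nu\leqs\kappa(\mu)+O(h)$. Thus $r=\min(h\nu,\kappa(\mu))$ equals $h\nu+O(h)$.

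On $\rr4\cap\{E=1\}$ we have $L_{21}=|x||\xi|\sin\alpha$, where $\alpha$ is the angle from $x$ to $\xi$. This function takes both signs near points where $x=0$ or $\xi=0$. By the proof of Lemma \ref{lem:period}, $|x||\xi|$ first increases strictly and then decreases strictly as $|x|$ grows. So every local maximum or minimum of $L_{21}$ is a global one, and $L_{21}$ is an open map onto $[-\sqrt{\ell_*},\sqrt{\ell_*}]$. After a dilation we obtain $w'\to w$ in $\rr4$ with $a_0(w')=\mu$ and $L_{21}(w')=r$. This is (b).

\emph{Step 3: conclusion.} For large $\lambda$ the point $z'=\delta_\lambda w'$ belongs to $\Omega_{1,\delta}$. We mark the quantities attached to $z'$ by primes. Then $\lambda'\asymp\lambda$ and $P'e=e$. In both cases (a) and (b),
\begin{equation*}
h'\big|\nu-|L(z')|\big|=o(1/\tau'),\qquad R_{z'}e=(h')^2\big((\nu-|L(z')|)^2+(d-2)\nu\big)e.
\end{equation*}
The last eigenvalue is $o((\Lambda')^2)$, since $h'\nu\lesssim\Lambda'$ and $h'=o(\Lambda')$. Hence $\Pi_{z',\ep/2}e=e$ for large $\lambda$. At the scale $\lambda'$ the operator $W_{z,\eta}$ is admissible, and it is supported in $\rB_{\ep/4}((z')^\circ)$ because $\eta$ is small. Corollary \ref{cor:windows} gives $\Pi_{z',\ep/2}W_{z,\eta}u\equiv0$, which contradicts \eqref{eq:large}.
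\end{proof}

The case $\Omega=\rr{2d}$ is (F2). The proposition also shows that $\fF^a(u)$ determines $\fF_1(u)$. By \cite[Proposition~4.19]{RW} the latter determines the anisotropic Gabor wave front set, as the intersection of its closed dilation invariant members in $\rr{2d}\setminus0$.

\section{Propagation of the adapted filter}\label{sec:exact}

We first record a consequence of finite propagation speed on the sphere.

\begin{lem}\label{lem:speed}
Let $d\geqs2$, and let $H$ be $(\sN+\frac{d-2}2)^2$ or $h^{-2}R_z$. Let $F\in C_c^\infty(\ro)$ be a uniformly bounded sequence of even functions such that
\begin{equation*}
\int_{|r|>\eta}|\widehat F(r)|\,\mathrm dr=O(\lambda^{-\infty}),
\end{equation*}
where $\eta>0$ is small. If $v$ is localized in $\overline{\rB_\eta(w)}$ with $E(w)=1$, then $F(\sqrt H)v$ is localized in $\overline{\rB_{C\eta}(w)}$, with $C$ independent of $\eta$.
\end{lem}

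\begin{proof}
The operator $H$ is a nonnegative differential operator in the angular variables, with principal part $-\Delta_{\mathbf S^{d-1}}$. So $\cos(r\sqrt H)$ moves supports by an angle at most $|r|$. The formula
\begin{equation*}
F(\sqrt H)=(2\pi)^{-1/2}\int\widehat F(r)\cos(r\sqrt H)\,\mathrm dr
\end{equation*}
gives the localization in $x$. Since $H$ is a polynomial in the $\sL_{ij}$, it commutes with the Fourier transform, which gives the localization in $\xi$. It also commutes with $A$, so $F(\sqrt H)v$ is moderate.
\end{proof}

The next result is the main estimate. It uses Egorov's theorem only for bounded times.

\begin{prop}\label{prop:transport}
Let $p_c<p<2p_c$, and fix $t\in\ro$ and $\ep>0$. If $\eta>0$ is sufficiently small then
\begin{equation*}
\cK_tW_{z,\eta}\Pi_{z,\eta}\equiv W_{\chi_tz,\ep}\,\cK_tW_{z,\eta}\Pi_{z,\eta},\qquad E(z)\geqs1.
\end{equation*}
\end{prop}

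\begin{proof}
Take a sequence $z$ with $\lambda\to\infty$, and normalized joint eigenfunctions $e$ in the range of $\Pi_{z,\eta}$. Write $W=W_{z,\eta}$. We pass to a subsequence along which the bounded points, rotations and times below converge, and put $z_\infty=\lim z^\circ$. The rank of $\Pi_{z,\eta}$ is polynomially bounded. It is therefore enough to show that $\cK_tWe$ is localized within distance $O(\eta)$ of $\lim\chi_{\tau t}z^\circ$. The constants in $O(\eta)$ and $O(\eta/\tau)$ will not depend on $\eta$ or on the sequence.

Let $Pe=\mu e$, $\sN e=\nu e$ and $Qe=qe$. By \eqref{eq:window}, $(\mu,q)=(1,|L^\circ|^2)+O(\eta/\tau)$ for large $\lambda$. Let $T,S$ denote the values of the functions in Lemma \ref{lem:period} at $(\mu,q)$, and let $T_0,S_0$ be their values at $(1,|L^\circ|^2)$. Write $\tau t=nT_0+t_0$ with $n\in\zo$ and $|t_0|\leqs T_0$. Then $|n|\lesssim\tau$. Put
\begin{equation*}
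V=e^{-iT(P-\mu)/h}e^{iS(Q-q)/h},\qquad t_1=\tau t-nT=t_0+O(\eta),\qquad s=nS=nS_0+O(\eta).
\end{equation*}
We have $Ve=e$. Up to a scalar of modulus one in the first identity,
\begin{equation}\label{eq:factor}
\cK_t=e^{-it_1P/h}e^{-isQ/h}V^n,\qquad\chi_{\tau t}z^\circ=\chi_{t_0}\big(e^{2nS_0L^\circ}z^\circ\big).
\end{equation}
We treat the three factors in turn.

\emph{Step 1: $v=V^nWe$ is localized in $\overline{\rB_\eta(z_\infty)}$.} Let $b$ be admissible. The function
\begin{equation*}
b\big(\Phi_{S(\mu',q')}\chi_{-T(\mu',q')}w\big)-b(w)
\end{equation*}
is smooth in $(w,\mu',q')$. By \eqref{eq:period} it vanishes when $(\mu',q')=(a_0(w),\ell(w))$. Taylor's formula in $(\mu',q')$ gives
\begin{equation*}
b\circ\Phi_S\circ\chi_{-T}-b=b_1(a_0-\mu)+b_2(\ell-q).
\end{equation*}
The symbols $b_1,b_2$ are admissible, since both flows preserve $E$. From \eqref{eq:egorov} and \eqref{eq:division} we get
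\begin{equation*}
(V-1)\Op(b)e=\big(V\Op(b)V^{-1}-\Op(b)\big)e=hB'e
\end{equation*}
with $B'$ admissible. By iteration $\|(V-1)^JWe\|\leqs C_Jh^J$ for all $J$.

Assume $n\geqs0$; otherwise replace $V$ by $V^{-1}$ and $n$ by $-n$. Taylor's formula for $\zeta^n$ on the closed unit disc, and the spectral theorem, yield
\begin{equation}\label{eq:newton}
\Big\|V^nWe-\sum_{j<J}\binom nj(V-1)^jWe\Big\|\leqs\binom nJ\|(V-1)^JWe\|\lesssim(h\tau)^J.
\end{equation}
By Lemma \ref{lem:eigen}, $We$ is localized in
\begin{equation*}
K=\overline{\rB_\eta(z_\infty)}\cap\{a_0=1,\ \ell=\ell(z_\infty)\}.
\end{equation*}
The limit of $\chi_T\circ\Phi_{-S}$ fixes every point of $K$. So $V^jWe$ is localized in $K$ for each fixed $j$. The coefficients in \eqref{eq:newton} are polynomially bounded, $J$ is arbitrary, and $h\tau$ is a negative power of $\lambda$. Hence $v$ is localized in $K$.

\emph{Step 2: the angular motion.} We show that $e^{-isQ/h}v$ is localized within $O(\eta)$ of $\lim e^{2nS_0L^\circ}z^\circ$. We may assume $d\geqs2$. Since $V$ commutes with $\sN$ and $\Pi_{z,2\eta}$, Lemma \ref{lem:windows} gives
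\begin{equation}\label{eq:spectralv}
\|(\sN-\nu)^jv\|\leqs C_j,\qquad v\equiv\Pi_{z,2\eta}v.
\end{equation}
Put $\nu_1=\nu+\frac{d-2}2$ and $\beta=2h\nu_1=2|L^\circ|+O(\eta/\tau)$. Split $s=s_1+s_2$ so that
\begin{equation*}
|s_1|\beta<2\pi,\qquad s_2\beta\in2\pi\zo,\qquad|s_1|,|s_2|\leqs|s|\lesssim\tau,
\end{equation*}
with $s_2=0$ if $|s|\beta<2\pi$. Then $|s_1|\Lambda$ is bounded, independently of $\eta$. We have
\begin{equation*}
Q/h=q/h+\beta(\sN-\nu)+h(\sN-\nu)^2,\qquad Q=R_z+2J_z-|L^\circ|^2,
\end{equation*}
and the spectrum of $\sN$ consists of integers. Hence, up to a scalar of modulus one,
\begin{equation}\label{eq:angular}
e^{-isQ/h}=e^{-2is_1J_z/h}\,e^{-is_1R_z/h}\,e^{-is_2h(\sN-\nu)^2}.
\end{equation}
Each factor preserves \eqref{eq:spectralv}. Let $\phi_0\in C_c^\infty((-1,1))$ be even and equal to one on $[-\frac12,\frac12]$.

Consider the last factor when $s_2\neq0$. Then $\nu_1\gtrsim(h\tau)^{-1}$. Put
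\begin{equation*}
g(y)=e^{-is_2hy^2}\phi_0(\sqrt{h\tau}\,y),\qquad F(y)=g(y-\nu_1)+g(-y-\nu_1).
\end{equation*}
The second term of $F$ vanishes for $y\geqs0$ when $\lambda$ is large. By \eqref{eq:spectralv} the factor acts on $v$ as $F(\sN+\frac{d-2}2)$, up to a negligible error. We have $g(y)=g_0(\sqrt{h\tau}\,y)$ with $g_0$ bounded in $C_c^\infty$. Thus Lemma \ref{lem:speed} applies.

By \eqref{eq:spectralv} the middle factor may be replaced by $F(\sqrt{R_z}/h)$, where now $F(y)=e^{-is_1hy^2}\phi_0(hy/(4\eta\Lambda))$. Here
\begin{equation*}
\widehat F(r)=\frac\Lambda{h\sqrt{2\pi}}\int e^{-i(\Lambda/h)(s_1\Lambda y^2+ry)}\phi_0\Big(\frac y{4\eta}\Big)\,\mathrm dy.
\end{equation*}
For $|r|\geqs C\eta$ we have $|2s_1\Lambda y+r|\geqs|r|/2$ on the support. Also $\Lambda/h\geqs(h\tau)^{-1}$. Integration by parts shows that Lemma \ref{lem:speed} applies with a multiple of $\eta$.

The first factor in \eqref{eq:angular} is $f(x)\mapsto f(e^{-2s_1L^\circ}x)$. It moves the localization exactly by the rotation $e^{2s_1L^\circ}$. Finally
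\begin{equation*}
2nS_0|L^\circ|=2s_1|L^\circ|+s_2\beta+O(\eta),\qquad s_2\beta\in2\pi\zo,
\end{equation*}
so $e^{2s_1L^\circ}=e^{2nS_0L^\circ}+O(\eta)$. This completes Step 2.

\emph{Step 3.} The time $t_1=t_0+O(\eta)$ is bounded. Egorov's theorem and \eqref{eq:factor} show that $\cK_tWe$ is localized within $O(\eta)$ of $\lim\chi_{\tau t}z^\circ$.
\end{proof}

\begin{thm}\label{thm:exact}
Let $a$ be given by \eqref{eq:symbol} with $d,k,m\in\no\setminus0$ and $p_c<p<2p_c$. Then $\fF^a$ is a microlocal refinement of $\fF_1$, the filter $\fF^a(u)$ determines $\fF_1(u)$, and
\begin{equation*}
\fF^a(\cK_tu)=\chi_t\big(\fF^a(u)\big),\qquad u\in\cS'(\rr d),\quad t\in\ro.
\end{equation*}
\end{thm}

\begin{proof}
The first two claims were proved in Section \ref{sec:filter}. Let $u$ satisfy \eqref{eq:asmooth} on $\Omega$. Let $z\in\Omega$ and $w=\chi_tz$. Apply Proposition \ref{prop:transport} at the point $w$ with time $-t$, and then Lemma \ref{lem:windows} (ii) and \eqref{eq:conserved}. For small $\eta$ this gives
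\begin{equation*}
\cK_{-t}W_{w,\eta}\Pi_{w,\eta}\equiv W_{z,\ep}\Pi_{z,\ep}\cK_{-t}W_{w,\eta}\Pi_{w,\eta}.
\end{equation*}
Taking adjoints we get
\begin{equation*}
\Pi_{w,\eta}W_{w,\eta}\cK_tu\equiv\Pi_{w,\eta}W_{w,\eta}\cK_t\,\Pi_{z,\ep}W_{z,\ep}u\equiv0.
\end{equation*}
So $\cK_tu$ is $a$-smooth in $\chi_t\Omega$, which proves $\chi_t(\fF^a(u))\subseteq\fF^a(\cK_tu)$. Replacing $(u,t)$ by $(\cK_tu,-t)$ gives equality.
\end{proof}

Theorem \ref{thm:exact} and Proposition \ref{prop:recovery} have a consequence which does not mention the new filter.

\begin{cor}\label{cor:times}
Let $p_c<p<2p_c$. Suppose that $\cK_{t_j}u$ is $1$-smooth in $\Omega^j$ for $1\leqs j\leqs n$. If $\Omega_{1,\delta}\subseteq\bigcup_j\chi_{t-t_j}\Omega^j$ for some $\delta>0$, then $\cK_tu$ is $1$-smooth in $\Omega$.
\end{cor}

\begin{example}\label{ex:three}
Let $d=1$ and $A=-\partial_x^2+x^{2k}$ with $k\geqs2$. Parametrize $\{E=1\}$ by an angle in $\tor$ proportional to the time of the flow. The wave front set of $\cK_tu$ is then described by a closed set $\Theta_t\subseteq\tor$. The angle is an affine function of time along every orbit. Apply Corollary \ref{cor:times} to the complements of conic neighborhoods of $\Theta_0$ and $\Theta_t$. This gives
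\begin{equation*}
\Theta_{2t}\subseteq\{2y_1-y_0:\ y_0\in\Theta_0,\ y_1\in\Theta_t\}.
\end{equation*}
\end{example}

\section{Optimality of the range of exponents}\label{sec:nogo}

Any propagating filter forces a relation between three times, as in Example \ref{ex:three}. We show that this relation contradicts the second differences of the spectrum when $p\geqs2p_c$.

\begin{thm}\label{thm:nogo}
Let $a$ be given by \eqref{eq:symbol} with $d,k,m\in\no\setminus0$ and $p\geqs2p_c$. Let $\mathcal T$ be the set of $t\in\ro$ for which some microlocal refinement $\gG$ of $\fF_1$ satisfies
\begin{equation}\label{eq:Gprop}
\chi_t\big(\gG(u)\big)\subseteq\gG(\cK_tu)\qquad\forall u\in\cS'.
\end{equation}
Then $\mathcal T$ has Lebesgue measure zero. If $p=2p_c$ then $\mathcal T\subseteq4\pi\omega_0^{-2}\zo$, with $\omega_0$ as in Lemma \ref{lem:period}.
\end{thm}

\begin{proof}
Let $\gamma$ be a real smooth function of $\ell E^{-2p_c}$ which is one near zero and vanishes beyond $\ell_*/2$. Let $\psi_1$ be a real smooth cutoff which is zero near the origin and one outside a ball. With $\vartheta$ from Lemma \ref{lem:period} and $f\in C^\infty(\tor)$, put
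\begin{equation*}
B(f)=\big(\psi_1\gamma\,f(\vartheta)\big)^w,\qquad B_j=B(e^{ij\,\cdot}),\quad j\in\zo.
\end{equation*}
The symbols belong to $G^{0,\sigma}$, and $\|B_j\|$ is polynomially bounded in $j$. The operators $B_j^*B_j-B_0^2$ and $B_1B_{-2}B_1-B_0^3$ have negative order, so they are compact.

Choose an orthonormal sequence $e_n$ of $\mathrm O(d)$-invariant eigenfunctions of $A$. Choose the scales $\lambda=\lambda_n$ so that $Pe_n=e_n$. Then $Qe_n=0$, and by Lemma \ref{lem:eigen} the sequence is localized in $\{a_0=1,\ \ell=0\}$. In particular $B_0e_n\equiv e_n$. For $j=(j_0,j_1,j_2)\in\zo^3$ put
\begin{equation*}
U_n(t)=e^{-i\tau t(P-1)/h},\qquad\alpha_n(j,t)=\big(B_{j_2}U_n(t)B_{j_1}U_n(t)B_{j_0}e_n,e_n\big),
\end{equation*}
and let $g_n(t)=\alpha_n((1,-2,1),t)$. Note that $U_n(t)$ is $\cK_t$ times a scalar of modulus one. We have $\alpha_n(0,t)\to1$ and $g_n(0)\to1$.

\emph{Step 1: if $t\in\mathcal T$ then $g_n(t)\to1$.} Let $\Sigma=\{y\in\tor^3:\ y_0-2y_1+y_2=0\}$. Suppose that the support of $f_0\otimes f_1\otimes f_2$ does not meet $\Sigma$. Choose neighborhoods $I_i$ of $\supp f_i$ whose product does not meet $\Sigma$, and put $\Gamma_i=\{z\in\Gamma:\ \vartheta(z)\in I_i\}$. By Lemma \ref{lem:cutoffs} (iii), $\Gamma_i\in\fF_1(B(f_i)v)$ for all $v\in\cS'$. From (F1), (F3) and \eqref{eq:Gprop} we get
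\begin{equation*}
\Gamma_2\cap\chi_t\Gamma_1\cap\chi_{2t}\Gamma_0\in\gG\big(B(f_2)\cK_tB(f_1)\cK_tB(f_0)u\big).
\end{equation*}
The set on the left is empty by \eqref{eq:angle}. By (F2) the operator on the right maps $L^2$ into $\cS$. By the closed graph theorem it is bounded from $L^2$ to $M_1$, and so compact on $L^2$.

Take any subsequence along which $\alpha_n(j,t)$ converges for every $j$, with limit $\alpha(j)$. The vectors $e_n$ tend weakly to zero, and $B_j^*B_j-B_0^2$ is compact. Hence $|\alpha(j)|\leqs\|B_0\|^3$. Define a distribution $\mathcal A$ on $\tor^3$ by $\mathcal A(e^{i\langle j,y\rangle})=\alpha(j)$. By dominated convergence,
\begin{equation*}
\mathcal A(f_0\otimes f_1\otimes f_2)=\lim_n\big(B(f_2)U_n(t)B(f_1)U_n(t)B(f_0)e_n,e_n\big).
\end{equation*}
The compactness just proved gives $\supp\mathcal A\subseteq\Sigma$. Thus $(e^{i(y_0-2y_1+y_2)}-1)^N\mathcal A=0$ for some $N$, and $\zo\ni r\mapsto\alpha(r,-2r,r)$ is a polynomial. It is bounded, so it is constant. Therefore $\alpha(1,-2,1)=\alpha(0)=1$. This proves $g_n(t)\to1$.

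\emph{Step 2: the vectors $B_{\pm1}e_n$ are quasimodes.} Write $e=e_n$ and let $j=\pm1$. Let $c\in C_c^\infty(\rr{2d}\setminus0)$ be a function of $E$ which equals one near $\{E=1\}$. Then $B_je\equiv\Op(b_j)e$ with $b_j=c\gamma e^{ij\vartheta}$. By \eqref{eq:angle}, $\{a_0,b_j\}=ij\omega b_j$. The Weyl commutator has no term of order two, so
\begin{equation*}
(P-1)\Op(b_j)e=hj\Op(\omega b_j)e+O(h^3).
\end{equation*}
Write $\omega=\omega_0+\omega'\,(a_0-1)+\omega''\ell$, where $\omega'$ and $\omega''$ are smooth functions of $(a_0,\ell)$. By Lemma \ref{lem:period}, $\omega_1:=\omega'(1,0)=\omega_0(1-p_c/p)>0$. The symbol $\omega''b_j$ is $\mathrm O(d)$-invariant, so $\{\ell,\omega''b_j\}=0$. Repeated use of \eqref{eq:division} gives
\begin{equation*}
\Op\big((\omega-\omega_0)b_j\big)e=\frac{hj}2\Op(\omega\omega'b_j)e+O(h^2)=\frac{hj}2\omega_0\omega_1\Op(b_j)e+O(h^2).
\end{equation*}
We conclude that
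\begin{equation}\label{eq:quasimode}
\|(P-1-\mu_\pm)B_{\pm1}e\|=O(h^3),\qquad\mu_\pm=\pm h\omega_0+\tfrac12h^2\omega_0\omega_1.
\end{equation}

\emph{Step 3: conclusion.} Let $v_\pm$ be the spectral projection of $B_{\pm1}e$ on $|P-1-\mu_\pm|\leqs h^{5/2}$. By \eqref{eq:quasimode}, $\|v_\pm-B_{\pm1}e\|=O(h^{1/2})$. Since $B_1^*=B_{-1}$, we have uniformly in $t$
\begin{equation}\label{eq:gn}
g_n(t)=\big(B_{-2}U_n(t)v_+,U_n(-t)v_-\big)+O(h^{1/2}).
\end{equation}

If $p=2p_c$ then $\tau/h=h^{-2}$, so $U_n(t)v_\pm=e^{-it\mu_\pm/h^2}v_\pm+O(h^{1/2})$ for fixed $t$. Since $g_n(0)\to1$, we get $g_n(t)\to e^{-it\omega_0\omega_1}=e^{-it\omega_0^2/2}$. Step 1 gives $\mathcal T\subseteq4\pi\omega_0^{-2}\zo$.

Let $p>2p_c$. The main term in \eqref{eq:gn} is a uniformly bounded trigonometric sum in $t$. All its frequencies have the form $-h\tau(\omega_0\omega_1+O(h^{1/2}))$, and $h\tau\to\infty$. So its integral against a function with Fourier transform in $C_c^\infty$ vanishes for large $n$. By density $g_n\to0$ in the weak$^*$ topology of $L^\infty(\ro)$. By dominated convergence the Borel set $\{t:\ g_n(t)\to1\}$ has measure zero. It contains $\mathcal T$ by Step 1.
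\end{proof}

\begin{cor}
Let $a$ be given by \eqref{eq:symbol}. There is a microlocal refinement $\gG$ of $\fF_1$ such that $\gG(\cK_tu)=\chi_t(\gG(u))$ for all $u\in\cS'(\rr d)$ and $t\in\ro$, if and only if
\begin{equation*}
p<\frac1k+\frac1m.
\end{equation*}
For the operator $(-\Delta)^m+|x|^{2k}$ this means that $k=1$ or $m=1$.
\end{cor}

\begin{proof}
For $p\leqs p_c$ take $\gG=\fF_1$ and use Theorem \ref{thm:sharp} with $\rho=\rho_0=1$ at the times $\pm t$. The other cases are Theorems \ref{thm:exact} and \ref{thm:nogo}.
\end{proof}

\begin{rem}
The set $\mathcal T$ in Theorem \ref{thm:nogo} can contain nonzero times. Let $k=m=1$, $p=2$ and $\psi\equiv1$. Then $A=(|x|^2-\Delta)^2+d$ and $\cK_{2\pi}=I$, while $\chi_{2\pi}$ fixes each point of $\Sigma=\{4E\in\no\}$. Let $\gG(u)$ be the filter generated by $\fF_1(u)$ and $\Sigma$. It satisfies (F1), (F3), and \eqref{eq:Gprop} with $t=2\pi$. It satisfies (F2) because each $\Sigma_{1,\ep}$ has bounded complement.
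\end{rem}

\end{document}
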